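\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dive}{div}
\allowdisplaybreaks

\begin{document}

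\title[The contraction principle for capacity]{On the contraction principle for the variational $p$-capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inequality
\[
\capa_p(f(K))\leq \capa_p(K),
\]
where $K\subset\R^N$ is compact, $f:K\to\R^N$ does not increase distances and $\capa_p$ is the variational or the Sobolev $p$-capacity. This inequality is classical for $p=2$. In the plane we prove it for every $p>1$ and every such $f$. In higher dimensions we prove it whenever $f$ can be realized by a contracting motion in $\R^{N+2}$. We also obtain a Kneser--Poulsen type theorem for the $p$-capacity of unions of balls and a comparison of principal eigenvalues of the $p$-Laplacian with weights.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec.Intro}

This paper is concerned with the inequality
\begin{equation}\label{contr}
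\capa_p(f(K))\leq\capa_p(K),
\end{equation}
where $K\subset\R^N$ ($N\geq2$) is compact and $f:K\to\R^N$ is a \emph{contraction}, that is, $|f(x)-f(y)|\leq|x-y|$ for all $x,y\in K$. Here $1<p<\infty$ and $\beta\geq0$ are fixed, and
\begin{gather*}
\cI(u):=\int_{\R^N}\big(|\nabla u|^p+\beta|u|^p\big)\diff x,\\
\capa_p(K):=\inf\big\{\cI(u):\ u\in C_c^\infty(\R^N),\ u\geq1\text{ on }K\big\}.
\end{gather*}
The choice $\beta=0$, $p<N$ gives the variational capacity, while $\beta=1$ gives the Sobolev capacity.

For $p=2$, inequality \eqref{contr} is the \emph{contraction principle} of potential theory. It also holds for Riesz and logarithmic capacities (see Landkof \cite{Landkof} and Ransford \cite{Ransford}) and in the hyperbolic plane (see e.g. \cite{BSV}). In all these cases the energy of a measure is the double integral of a decreasing function of the distance, and the principle follows at once.

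No such formula is known for $p\neq2$ (cf. \cite[Section 3]{Laugesen}). Meyers \cite{Meyers} studied the behavior under orthogonal projections of the nonlinear capacities defined by radial kernels. For general contractions, the result in Adams--Hedberg \cite[Section 5.2]{AH} gives \eqref{contr} up to a multiplicative constant. The constant one is available for special maps that are dominated by a rearrangement, such as orthogonal projections (Steiner symmetrization) and foldings along a hyperplane (polarization); we refer to Brock--Solynin \cite{BS} and Dubinin \cite{Dubinin}. To our knowledge, the validity of \eqref{contr} for general contractions has been open for $p\neq2$, even in the plane.

A related question is the Kneser--Poulsen conjecture, which asserts that the volume of a union of balls does not increase when the centers are contracted. Csik\'os \cite{Csikos} proved this for continuous contracting motions. Bezdek and Connelly \cite{BC} showed that the motion may use two additional dimensions, and thereby settled the planar case and the case of $N+3$ balls. Recent progress can be found in \cite{AL,ABPR,WP}. For the volume, the first variation is an explicit sum over pairs of balls. The first variation of the $p$-capacity involves the solution of a nonlinear equation, and it has no evident decomposition of this kind.

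Our aim is to prove \eqref{contr} under the geometric hypothesis of Bezdek and Connelly. For configurations $\bx=(x_1,\dots,x_m)$ and $\by=(y_1,\dots,y_m)$ of points of $\R^N$ we use it in the following form:
\begin{itemize}
\item[(C)] there is a continuous path $\bq:[0,1]\to(\R^{N+2})^m$ of finite length such that, for all $i$ and $j$,
\begin{itemize}
\item[(i)] $t\mapsto|q_i(t)-q_j(t)|$ is nonincreasing;
\item[(ii)] $|q_i(0)-q_j(0)|=|x_i-x_j|$ and $|q_i(1)-q_j(1)|=|y_i-y_j|$.
\end{itemize}
\end{itemize}
When $N=2$, this condition holds for every contraction. The planar problem is therefore solved completely.

\begin{theorem}[Contraction principle in the plane]\label{Thm.plane}
Let $N=2$. Then \eqref{contr} holds for every compact set $K$ and every contraction $f:K\to\R^2$. In particular, if $\beta=0$ and $1<p<2$, then every map $f:K\to\R^2$ with Lipschitz constant $L>0$ satisfies
\[
\capa_p(f(K))\leq L^{2-p}\capa_p(K).
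\]
\end{theorem}

Similarities show that the factor $L^{2-p}$ is optimal. Theorem~\ref{Thm.plane} is a consequence of the next result, which holds in all dimensions. Note that only the centers of the balls are contracted.

\begin{theorem}[Systems of balls]\label{Thm.balls}
Let $r_i\geq0$ and $c_i>0$ for $i=1,\dots,m$, and define
\[
\mathcal{C}(\bx):=\inf\big\{\cI(u):\ u\in C_c^\infty(\R^N),\ u\geq c_i\text{ on }\overline{B}(x_i,r_i)\text{ for all }i\big\}.
\]
If $\mathrm{(C)}$ holds, then $\mathcal{C}(\by)\leq\mathcal{C}(\bx)$. In particular,
\[
\capa_p\Big(\bigcup_{i=1}^m\overline{B}(y_i,r_i)\Big)\leq\capa_p\Big(\bigcup_{i=1}^m\overline{B}(x_i,r_i)\Big).
\]
\end{theorem}

\begin{definition}
A contraction $f:K\to\R^N$ is \emph{admissible} if $\mathrm{(C)}$ holds for every finite family $x_1,\dots,x_m\in K$ with $y_i=f(x_i)$.
\end{definition}

\begin{theorem}[Compact sets]\label{Thm.sets}
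Assume that $K\subset\R^N$ is compact and $f:K\to\R^N$ is admissible. Then the following statements hold:
\begin{itemize}
\item[(i)] $\capa_p\big(f(K)+\overline B(0,r)\big)\leq\capa_p\big(K+\overline B(0,r)\big)$ for all $r\geq0$;
\item[(ii)] for every $u\in C_c^\infty(\R^N)$ and $\epsilon>0$ there is $v\in C_c^\infty(\R^N)$ such that $v\circ f\geq|u|$ on $K$ and $\cI(v)\leq\cI(u)+\epsilon$.
\end{itemize}
\end{theorem}

Admissibility can often be checked by counting dimensions. We write $\dim S$ for the dimension of the affine hull of a set $S$.

\begin{corollary}\label{Cor.dim}
Let $K\subset\R^N$ be compact and let $f:K\to\R^N$ be a contraction with
\begin{equation}\label{graph}
\dim\{(x,f(x)):\ x\in K\}\leq N+2.
\end{equation}
Then $f$ is admissible, and hence \eqref{contr} holds. This applies if $\dim K+\dim f(K)\leq N+2$. Moreover, Theorem~\ref{Thm.balls} applies to every contraction of at most $N+3$ centers.
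\end{corollary}

We do not settle \eqref{contr} for arbitrary contractions when $N\geq3$ (see Remark~\ref{Rmk.open}).

The idea of adding two dimensions is due to \cite{BC}. The new ingredient is a second order variational problem in $\R^{N+2}$ which takes the place of the capacity. Its principal part is, formally,
\[
\int_{\R^{N+2}}|\nabla u|^{2-p}(\Delta_pu)^2\diff x.
\]
This functional is not convex in general. Nevertheless, at a minimizer the function $h=-\frac12|\nabla u|^{2-p}\Delta_pu$ is positive, and all components of the map $M=x+\nabla u/h$ solve the same linear elliptic equation away from the obstacles. We prove a regularized form of this fact. It shows both that the minimum decreases under contracting motions and that, for centers in $\R^N$, the minimum is a fixed multiple of the original energy. In the formal limit $p=1$ in $\R^3$, the functional is the integrated Willmore energy of the level sets and $M$ is the center of the mean curvature sphere. Our equation for $M$ is thus an analogue of the harmonicity of the conformal Gauss map (Bryant \cite{Bryant}) and of the divergence form of the Willmore equation (Rivi\`ere \cite{Riviere}).

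Section~\ref{Sec.Prelim} introduces a uniformly elliptic version of the problem together with its lifting to $\R^{N+2}$. In Section~\ref{Sec.Lifted} we derive the equation for $M$ and the monotonicity of the lifted minimum. Section~\ref{Sec.Reduction} identifies this minimum for centers in $\R^N$. The regularization is removed in Section~\ref{Sec.Proofs}, where the above results are proved, and Section~\ref{Sec.Appl} contains some examples.

\section{Regularized energies}\label{Sec.Prelim}

In Sections~\ref{Sec.Prelim}--\ref{Sec.Reduction} we put $n:=N+2$, write $x=(x',z)\in\R^N\times\R^2$ and identify $\R^N$ with $\{z=0\}$. Integrals and function spaces are over $\R^n$ unless stated otherwise. We fix $\nu\in(0,1)$ and functions $F,V,\gamma_i,P_i$ ($i=1,\dots,m$) such that
\begin{itemize}
\item[(H)]
\begin{itemize}
\item[(i)] $F(\xi)=\int_0^{|\xi|^2/2}a(s)\diff s$, where $a\in C^\infty([0,\infty))$ and both $a(s)$ and $a(s)+2sa'(s)$ lie in $[\nu,1/\nu]$;
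\item[(ii)] $V\in C^\infty(\R)$, $V(0)=V'(0)=0$ and $\nu\leq V''\leq1/\nu$;
\item[(iii)] $\gamma_i\in C^\infty([0,\infty))$ is nonincreasing, has compact support and $\gamma_i\not\equiv0$;
\item[(iv)] $P_i\in C^\infty(\R)$, $P_i>0$, $P_i'<0$, $P_i''\geq0$, and $P_i',P_i''$ are bounded.
\end{itemize}
\end{itemize}
The letter $C$ stands for positive constants that depend only on $N$, $m$ and the data in (H). For a given function $u$ we write $a$ and $a'$ for the values at $|\nabla u|^2/2$, and
\[
A:=D^2F(\nabla u)=aI+a'\nabla u\otimes\nabla u.
\]
By (H)(i),
\begin{equation}\label{ell}
\nu I\leq A\leq\nu^{-1}I,\qquad|a'|\,|\nabla u|\,(1+|\nabla u|)\leq C.
\end{equation}
For $\bx\in(\R^n)^m$ define
\[
G(x,t):=V(t)+\sum_i\gamma_i\big(\tfrac12|x-x_i|^2\big)P_i(t),\qquad
R(x,t):=-\sum_i\gamma_i'\big(\tfrac12|x-x_i|^2\big)P_i(t).
\]
Then $G,R\geq0$ and $\nu\leq G_{tt}\leq C$. If all $x_i$ belong to $\R^N$, the regularized counterpart of $\mathcal{C}(\bx)$ is
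\[
J(\bx):=\min_{v\in H^1(\R^N)}\int_{\R^N}\big(F(\nabla v)+G(x',v)\big)\diff x'.
\]
For arbitrary $\bx\in(\R^n)^m$ and $u\in H^2$ we set
\begin{gather*}
\cE u:=-\dive(a\nabla u)+G_t(x,u)=-A:D^2u+G_t(x,u),\\
\Lambda(u):=\int\Big(\frac{(\cE u)^2}{4a}+R(x,u)\Big)\diff x,\qquad\Lambda^*(\bx):=\inf_{u\in H^2}\Lambda(u).
\end{gather*}
The number $\Lambda^*(\bx)$ is invariant under isometries of $\R^n$, so it depends only on the distances $|x_i-x_j|$.

\begin{lemma}\label{Lem.state}
For every $g\in L^2$ the equation $\cE u=g$ has a unique weak solution $u\in H^1$. It belongs to $H^2$ and $\|u\|_{H^2}\leq C(1+\|g\|_2)$.
\end{lemma}

\begin{proof}
The weak solutions are the minimizers of the coercive and strictly convex functional $\int(F(\nabla u)+G(x,u)-gu)\diff x$. Since $\|G_t(\cdot,0)\|_2\leq C$, testing with $u$ gives $\|u\|_{H^1}\leq C(1+\|g\|_2)$. Testing with second difference quotients of $u$ gives $\nu\|\nabla\partial_ju\|_2\leq\|g-G_t(x,u)\|_2$ for each $j$.
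\end{proof}

The Euler--Lagrange equation of $\Lambda$ contains the term $(\cE u)^2$, which is a priori only integrable. We avoid this difficulty by a penalization. For $\eta\geq0$ let
\[
\tau(g):=\frac{g^2}{1+\eta g^2},\qquad\sigma(g):=g^2-\tau(g),\qquad c:=1+\frac1{4\nu},
\]
and
\begin{gather*}
\Gamma(g,a):=c\,\sigma(g)+\frac{\tau(g)}{4a}=\frac{g^2}{4a}+\Big(c-\frac1{4a}\Big)\sigma(g),\\
\Lambda_\eta(u):=\int\big(\Gamma(\cE u,a)+R(x,u)\big)\diff x.
\end{gather*}
Thus $\Lambda_0=\Lambda$. A direct computation gives
\begin{equation}\label{sigma}
0\leq\sigma(g)\leq g^2,\qquad0\leq g\sigma'(g)\leq4\sigma(g),\qquad0\leq\sigma''(g)\leq3.
\end{equation}
In particular, $\nu/2\leq\Gamma_{gg}\leq C$ and $\nu g^2/4\leq\Gamma\leq cg^2$, uniformly in $\eta$.

\begin{lemma}\label{Lem.exist}
For every $\eta\geq0$, the functional $\Lambda_\eta$ is continuous and sequentially weakly lower semicontinuous on $H^2$, and it has a minimizer $u_\eta$. Moreover, $\|u_\eta\|_{H^2}\leq C$ and
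\begin{equation}\label{small}
\int\sigma(\cE u_\eta)\diff x\leq\epsilon_\eta^2:=\Lambda_\eta(u_\eta)-\Lambda^*(\bx)\to0\quad\text{as }\eta\to0^+.
\end{equation}
\end{lemma}

\begin{proof}
Continuity follows from dominated convergence. Let $u_l\rightharpoonup u$ in $H^2$. Along a subsequence, $(u_l,\nabla u_l)\to(u,\nabla u)$ in $L^2_{\loc}$ and a.e. The functions $g_l:=\cE u_l$ are bounded in $L^2$ and converge to $g:=\cE u$ as distributions, so $g_l\rightharpoonup g$ in $L^2$. With $a_l:=a(|\nabla u_l|^2/2)$ we have
\[
\Gamma(g_l,a_l)\geq\Gamma(g,a_l)+\Gamma_g(g,a_l)(g_l-g).
\]
Here $\Gamma(g,a_l)\to\Gamma(g,a)$ in $L^1$ and $\Gamma_g(g,a_l)\to\Gamma_g(g,a)$ in $L^2$. Also $R(x,u_l)\to R(x,u)$ in $L^1$. This proves the lower semicontinuity.

Since $\Lambda_\eta(0)\leq C$, Lemma~\ref{Lem.state} yields a minimizer and the bound in $H^2$. For fixed $u$ we have $\Lambda_\eta(u)\downarrow\Lambda(u)$ as $\eta\downarrow0$, and hence $\epsilon_\eta\to0$. Finally, $c-\frac1{4a}\geq1$ gives $\int\sigma(\cE u_\eta)\diff x\leq\Lambda_\eta(u_\eta)-\Lambda(u_\eta)\leq\epsilon_\eta^2$.
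\end{proof}

\section{Properties of the lifted problem}\label{Sec.Lifted}

Fix $\bx\in(\R^n)^m$ and $\eta>0$. We write $u:=u_\eta$, $g:=\cE u$, $u_j:=\partial_ju$, and
\begin{gather*}
h:=\Gamma_g(g,a)=\frac g{2a}+\Big(c-\frac1{4a}\Big)\sigma'(g),\qquad\bB:=\frac{\tau(g)}{4a^2}\,a'\nabla u,\\
k_i:=\gamma_i'\big(\tfrac12|x-x_i|^2\big)P_i'(u)\geq0,\qquad k:=\sum_ik_i=-R_t(x,u).
\end{gather*}
From \eqref{ell}, \eqref{sigma} and $\tau(g)\leq\eta^{-1/2}|g|$ we obtain
\begin{equation}\label{basic}
C^{-1}|g|\leq|h|\leq C|g|,\qquad|\bB|(1+|\nabla u|)\leq Ch^2,\qquad|\bB|\leq C\eta^{-1/2}|h|.
\end{equation}
In particular, $\|h\|_2\leq C$ and $\bB\in L^2$. The function $k$ has compact support and
\begin{equation}\label{k}
0\leq k\leq C,\qquad\int k\diff x\geq C^{-1}.
\end{equation}
Indeed, by $\|u\|_2\leq C$ and Chebyshev's inequality, $u\leq C$ on a set carrying at least half of the mass of $-\gamma_1'(\frac12|x-x_1|^2)\diff x$, and $-P_1'$ is positive and nonincreasing.

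\subsection{The Euler--Lagrange equation and positivity}

\begin{lemma}\label{Lem.EL}
We have $h\in H^1$ and
\begin{equation}\label{EL}
\int\big(A\nabla h\cdot\nabla\varphi+G_{tt}h\varphi\big)\diff x=\int\big(\bB\cdot\nabla\varphi+k\varphi\big)\diff x,\quad\forall\varphi\in H^1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi\in L^2$, let $u^s\in H^2$ solve $\cE u^s=g+s\psi$, and put $\varphi^s:=(u^s-u)/s$. Then
\[
-\dive(A^s\nabla\varphi^s)+q^s\varphi^s=\psi,
\]
where $A^s$ and $q^s$ are the averages of $D^2F$ and $G_{tt}$ over the segments $[\nabla u,\nabla u^s]$ and $[u,u^s]$. Hence $\varphi^s$ is bounded in $H^1$, and $u^s\to u$ in $H^1$ as $s\to0$. It follows that $\varphi^s$ converges weakly in $H^1$ to the solution $\varphi$ of $-\dive(A\nabla\varphi)+G_{tt}\varphi=\psi$.

Put $a^s:=a(|\nabla u^s|^2/2)$. By dominated convergence,
\[
\frac1s\int\big(\Gamma(g+s\psi,a^s)-\Gamma(g,a^s)\big)\diff x\to\int h\psi\diff x.
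\]
The function $\xi\mapsto1/a(|\xi|^2/2)$ has a bounded continuous gradient, and $\tau(g)\in L^2$. Therefore
\[
\frac1s\int\big(\Gamma(g,a^s)-\Gamma(g,a)\big)\diff x=\int\frac{\tau(g)}{4s}\Big(\frac1{a^s}-\frac1a\Big)\diff x\to-\int\bB\cdot\nabla\varphi\diff x.
\]
The term containing $R$ contributes $-\int k\varphi\diff x$. Thus the minimality of $u$ gives
\[
\int h\psi\diff x=\int(\bB\cdot\nabla\varphi+k\varphi)\diff x.
\]
Let $\widetilde h\in H^1$ be the solution, given by the Lax--Milgram theorem, of the linear problem \eqref{EL} with data $\bB$ and $k$. The last integral equals $\int\widetilde h\psi\diff x$. Since $\psi$ is arbitrary, $h=\widetilde h$.
\end{proof}

\begin{lemma}\label{Lem.pos}
The function $h$ is continuous and positive in $\R^n$, and
\begin{equation}\label{log}
\int|\nabla u|^2|\nabla\log h|^2\diff x\leq C,\qquad\int_B\Big(|\nabla\log h|^2+\frac kh\Big)\diff x\leq C_B
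\end{equation}
for every ball $B$, where $C_B$ does not depend on $\eta$.
\end{lemma}

\begin{proof}
Let $s>0$ and take $\varphi=-\min\{h^-,s\}$ in \eqref{EL}, where $h^-:=\max\{-h,0\}$. Since $k\varphi\leq0$, Young's inequality and \eqref{basic} give
\[
\int h^-\min\{h^-,s\}\diff x\leq C\int_{\{|h|<s\}}|\bB|^2\diff x\leq Cs^2\|h\|_2^2.
\]
Dividing by $s$ and letting $s\to0^+$ we get $h\geq0$.

By \eqref{basic}, $\bB=\mathbf bh$ for a bounded vector field $\mathbf b$. So $h$ solves the uniformly elliptic equation $-\dive(A\nabla h-\mathbf bh)+G_{tt}h=k$, whose coefficients and right hand side are bounded. Hence $h$ is continuous \cite[Theorem 8.24]{GT}. By \eqref{k} we have $h\not\equiv0$, and the weak Harnack inequality \cite[Theorem 8.18]{GT} gives $h>0$.

Now let $\zeta\in H^1\cap L^\infty$ satisfy $|\zeta|\leq1+|\nabla u|$, and take $\varphi=\zeta^2/(h+s)$ in \eqref{EL}. This yields
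\[
\int\zeta^2\Big(\frac{A\nabla h\cdot\nabla h}{(h+s)^2}+\frac k{h+s}\Big)\diff x
=\int\Big(\frac{2\zeta A\nabla h\cdot\nabla\zeta}{h+s}+\frac{G_{tt}h\zeta^2}{h+s}-\bB\cdot\nabla\varphi\Big)\diff x.
\]
The second estimate in \eqref{basic} gives
\[
|\bB\cdot\nabla\varphi|\leq Ch\Big(|\nabla\zeta|+\frac{|\zeta||\nabla h|}{h+s}\Big).
\]
We apply Young's inequality and let $s\to0^+$ to obtain
\[
\int\zeta^2\Big(|\nabla\log h|^2+\frac kh\Big)\diff x\leq C\big(\|\zeta\|_{H^1}^2+\|h\|_2^2\big).
\]
The first estimate in \eqref{log} follows by taking $\zeta=\min\{|\nabla u|,T\}$ and letting $T\to\infty$. The second one follows by taking a cut-off function.
\end{proof}

\subsection{A conservation law}

Define $M=(M_1,\dots,M_n)$ by
\[
M:=x+\frac{\nabla u}h.
\]
We have $h\nabla M_j=he_j+\nabla u_j-u_j\nabla\log h$. Thus Lemma~\ref{Lem.pos} gives $M\in H^1_{\loc}$ and
\begin{equation}\label{M}
\|h\nabla M\|_2\leq C.
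\end{equation}

\begin{lemma}\label{Lem.cons}
Let $X\in C^1(\R^n;\R^n)$ have a bounded derivative. Then
\begin{multline}\label{key}
\int h^2\sum_{j,l}(\partial_lX_j)(M)\,A\nabla M_j\cdot\nabla M_l\diff x+\sum_i\int k_ih\,(M-x_i)\cdot X(M)\diff x\\
\leq C\|DX\|_\infty\,\epsilon_\eta.
\end{multline}
\end{lemma}

\begin{proof}
\textbf{Step 1: The equation for $M$.} Since $\Gamma_{gg}>0$, the relation $h=\Gamma_g(g,a)$ determines $g$ as a smooth function of $(h,a)$. Both $h$ and $a$ belong to $H^1_{\loc}\cap L^\infty_{\loc}$, hence so do $g$ and $\Gamma=\Gamma(g,a)$. The chain rule gives
\begin{equation}\label{chain}
\partial_j\Gamma=h\,\partial_jg-\frac{\tau(g)}{4a^2}\,\partial_ja=h\,\partial_jg-\bB\cdot\nabla u_j.
\end{equation}
Differentiating $\cE u=g$ we get, in the weak sense,
\[
-\dive(A\nabla u_j)+G_{tt}u_j=\partial_jg-\sum_ik_i\,(x-x_i)\cdot e_j.
\]
Let $\phi\in C_c^\infty$. We test this equation with $h\phi$, test \eqref{EL} with $u_j\phi$, and subtract. In view of \eqref{chain}, the result is
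\[
\int\big(A(h\nabla u_j-u_j\nabla h)+\Gamma e_j+u_j\bB\big)\cdot\nabla\phi\diff x+\sum_i\int k_ih\,(M-x_i)\cdot e_j\,\phi\diff x=0.
\]
Since $Ae_j=ae_j+a'u_j\nabla u$, this can be written as
\begin{equation}\label{eqM}
\int\big(h^2A\nabla M_j+E_j\big)\cdot\nabla\phi\diff x+\sum_i\int k_ih\,(M-x_i)\cdot e_j\,\phi\diff x=0,
\end{equation}
where
\[
E_j:=(\Gamma-ah^2)e_j+\Big(\frac{\tau(g)}{4a^2}-h^2\Big)a'u_j\nabla u.
\]
By \eqref{sigma} we have $|h^2-g^2/(4a^2)|\leq Cg\sigma'(g)\leq C\sigma(g)$. Together with \eqref{ell} and \eqref{basic}, this gives
\begin{equation}\label{E}
|E_j|\leq C\sigma(g)\leq Ch\,\sigma(g)^{1/2}.
\end{equation}

\textbf{Step 2: Testing with $X(M)$.} The field $h^2A\nabla M_j+E_j$ lies in $L^2_{\loc}$, so \eqref{eqM} holds for all compactly supported $\phi\in H^1$. Let $T\geq1$, and let $\zeta_T$ be a cut-off function equal to $1$ in $B(0,T)$ and supported in $B(0,2T)$, with $|\nabla\zeta_T|\leq2/T$. We take $\phi=\zeta_TX_j(M)$ and sum over $j$. As $X$ grows at most linearly,
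\[
h|X(M)||\nabla\zeta_T|\leq C_X(h+|\nabla u|)\chi_{\{|x|\geq T\}},
\]
and the right hand side tends to $0$ in $L^2$ as $T\to\infty$. By \eqref{M} and \eqref{E}, the terms containing $\nabla\zeta_T$ disappear in the limit. Hence the left hand side of \eqref{key} equals $-\sum_j\int E_j\cdot\nabla(X_j(M))\diff x$, which is at most
\[
C\|DX\|_\infty\,\|\sigma(g)^{1/2}\|_2\,\|h\nabla M\|_2.
\]
We conclude by \eqref{small} and \eqref{M}.
\end{proof}

\subsection{Monotonicity of the lifted minimum}

\begin{proposition}\label{Prop.mono}
If $\bx,\by\in(\R^n)^m$ and $|y_i-y_j|\leq|x_i-x_j|$ for all $i,j$, then
\begin{equation}\label{step}
\Lambda^*(\by)\leq\Lambda^*(\bx)+C|\by-\bx|^2.
\end{equation}
Consequently, $\Lambda^*(\by)\leq\Lambda^*(\bx)$ whenever $\bx,\by\in(\R^N)^m$ satisfy $\mathrm{(C)}$.
\end{proposition}

\begin{proof}
We keep the minimizer $u=u_\eta$ corresponding to $\bx$, and mark by a superscript $\by$ the objects defined with the centers $y_i$. Since $P_i'$ is bounded, Taylor's formula with respect to the centers gives $\|\cE^{\by}u-g\|_2\leq C|\by-\bx|$ and
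\[
\Big\|\cE^{\by}u-g-\sum_ik_i\,(x-x_i)\cdot(x_i-y_i)\Big\|_2\leq C|\by-\bx|^2.
\]
In the same way, using $P_i(u)\leq C(1+|u|)$ and an integration by parts in the linear term,
\[
\int\big(R^{\by}(x,u)-R(x,u)\big)\diff x\leq\sum_i\int k_i\nabla u\cdot(x_i-y_i)\diff x+C|\by-\bx|^2.
\]
Since $\Gamma_{gg}\leq C$ and $\|h\|_2\leq C$, we obtain
\begin{equation}\label{taylor}
\Lambda^*(\by)\leq\Lambda_\eta^{\by}(u)\leq\Lambda^*(\bx)+\epsilon_\eta^2+\sum_i\int k_ih\,(M-x_i)\cdot(x_i-y_i)\diff x+C|\by-\bx|^2.
\end{equation}

By Kirszbraun's theorem \cite{Kirszbraun}, there is a contraction $S:\R^n\to\R^n$ with $S(x_i)=y_i$. The field $X(\xi):=\xi-S(\xi)$ is $2$-Lipschitz and monotone, and $X(x_i)=x_i-y_i$. Hence
\[
(M-x_i)\cdot(x_i-y_i)\leq(M-x_i)\cdot X(M).
\]
The mollifications of $X$ are monotone and $2$-Lipschitz, and they converge to $X$ uniformly. For each of them the first integral in \eqref{key} is nonnegative, because the matrix $(A\nabla M_j\cdot\nabla M_l)_{j,l}$ is symmetric and positive semidefinite. It follows that the sum in \eqref{taylor} is at most $C\epsilon_\eta$. Letting $\eta\to0^+$ we obtain \eqref{step}.

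Now let $\bq$ be as in (C). The constant in \eqref{step} does not depend on the configurations, so for every $l\in\mathbb N$,
\[
\Lambda^*(\by)-\Lambda^*(\bx)=\Lambda^*(\bq(1))-\Lambda^*(\bq(0))\leq C\sum_{j=1}^l\big|\bq(\tfrac jl)-\bq(\tfrac{j-1}l)\big|^2.
\]
The right hand side tends to $0$ as $l\to\infty$, since $\bq$ is continuous and has finite length.
\end{proof}

\section{Reduction to the original dimension}\label{Sec.Reduction}

In this section $\bx\in(\R^N)^m$ is fixed, and constants may depend on it. Our goal is the following identity.

\begin{proposition}\label{Prop.red}
We have $\Lambda^*(\bx)=2\pi J(\bx)$.
\end{proposition}

Write $z=(z_1,z_2)$ and $\partial_\vartheta u:=z_1\partial_{z_2}u-z_2\partial_{z_1}u$. We call $u$ \emph{symmetric} if $\partial_\vartheta u=0$, that is, if $u$ is invariant under rotations of $z$.

\begin{lemma}[Symmetry]\label{Lem.sym}
The functional $\Lambda$ has a symmetric minimizer.
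\end{lemma}

\begin{proof}
We use the notation of Section~\ref{Sec.Lifted} and let $\eta\to0^+$. Fix $j\in\{N+1,N+2\}$ and put $\phi:=|\arctan M_j|$. We apply \eqref{key} with $X(\xi)=(\arctan\xi_j)e_j$. Since $x_i\cdot e_j=0$ for all $i$, we get
\[
\int\big(h^2|\nabla\phi|^2+kh\phi^2\big)\diff x\leq C\epsilon_\eta.
\]
Let $B$ be a ball containing the supports of all the functions $\gamma_i(\frac12|x-x_i|^2)$. By \eqref{log} and the Cauchy--Schwarz inequality, $\int k\phi\diff x\to0$. For $T>0$ define
\[
\psi:=\max\Big\{\phi,\ \frac1T\log\frac1h\Big\}\in H^1(B).
\]
On the set $\{\psi=\phi\}$ we have $h\geq e^{-2T}$. Hence \eqref{log} gives
\[
\|\nabla\psi\|_{L^2(B)}\leq e^{2T}\|h\nabla\phi\|_2+\frac{C_B}T,\qquad\int k\psi\diff x\leq\int k\phi\diff x+\frac{C_B}T.
\]
By Poincar\'e's inequality and \eqref{k},
\[
\|\phi\|_{L^2(B)}\leq\|\psi\|_{L^2(B)}\leq C_B\Big(\|\nabla\psi\|_{L^2(B)}+\int k\psi\diff x\Big).
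\]
Letting first $\eta\to0^+$ and then $T\to\infty$, we see that $M_j\to0$ locally in measure. As $h$ is bounded in $L^2$, it follows that
\[
\partial_\vartheta u_\eta=h\,(z_1M_{N+2}-z_2M_{N+1})\to0\quad\text{locally in measure}.
\]
Along a sequence, $u_\eta$ converges weakly in $H^2$ and strongly in $H^1_{\loc}$. The limit is symmetric, and it minimizes $\Lambda$ by Lemma~\ref{Lem.exist}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop.red}]
\textbf{Step 1: A Pohozaev type identity.} For $\delta>0$ and $u\in H^2$ put
\[
w=w_\delta:=\frac1{|z|^2+\delta^2},\qquad Z:=w\,(0,z),\qquad e(u):=F(\nabla u)+G(x,u).
\]
We have $\dive Z=2\delta^2w^2$ and
\[
DZ\nabla u\cdot\nabla u+(Z\cdot\nabla u)^2=w^2\big(\delta^2|\nabla_zu|^2+(\partial_\vartheta u)^2\big).
\]
Moreover, $Z\cdot\nabla_xG=-|z|^2wR$, because the centers lie in $\R^N$. Since $e(u)\in W^{1,1}$, integration by parts gives
\[
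-\int\cE u\;Z\cdot\nabla u\diff x=\int\big(e(u)\dive Z-a\,DZ\nabla u\cdot\nabla u-|z|^2wR\big)\diff x.
\]
Completing the square in the definition of $\Lambda$, we arrive at
\begin{equation}\label{poho}
\begin{split}
\Lambda(u)={}&\int2\delta^2w^2e(u)\diff x+\int\delta^2wR(x,u)\diff x+\int\frac{(\cE u+2aZ\cdot\nabla u)^2}{4a}\diff x\\
&-\int aw^2\big(\delta^2|\nabla_zu|^2+(\partial_\vartheta u)^2\big)\diff x.
\end{split}
\end{equation}

\textbf{Step 2: Estimate from below.} Let $u\in C_c^\infty$ be symmetric, so that $\nabla_zu(x',0)=0$. The measures $2\delta^2w^2\diff z$ on $\R^2$ have mass $2\pi$ and concentrate at the origin as $\delta\to0^+$. We drop the second and third integrals in \eqref{poho} and let $\delta\to0^+$ to get
\[
\Lambda(u)\geq2\pi\int_{\R^N}e(u)(x',0)\diff x'\geq2\pi J(\bx).
\]
Symmetric test functions are dense among the symmetric elements of $H^2$, and $\Lambda$ is continuous. Thus Lemma~\ref{Lem.sym} yields $\Lambda^*(\bx)\geq2\pi J(\bx)$.

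\textbf{Step 3: A weighted problem.} Let $U_\delta$ be the minimizer in
\[
\Theta(\delta):=\min\Big\{\int w_\delta\,e(u)\diff x:\ u\in H^1_{\loc},\ \int w_1\big(u^2+|\nabla u|^2\big)\diff x<\infty\Big\}.
\]
It exists by convexity and coercivity. We claim that $U_\delta\in H^1$. Test its Euler--Lagrange equation with $\psi_TU_\delta$, where $\psi_T:=\min\{|z|^2+\delta^2,T\}$. Since $|\nabla\psi_T|^2\leq4\psi_T$, $w\psi_T\leq1$ and $tG_t(x,t)\geq\nu t^2-|G_t(x,0)||t|$, Young's inequality gives
\[
\int w\psi_T\big(|\nabla U_\delta|^2+U_\delta^2\big)\diff x\leq C+C\int wU_\delta^2\diff x.
\]
The claim follows as $T\to\infty$.

Because $\nabla w=-2wZ$, the Euler--Lagrange equation reads $\cE U_\delta=-2aZ\cdot\nabla U_\delta$. Its right hand side is in $L^2$, so $U_\delta\in H^2$ by Lemma~\ref{Lem.state}. Now \eqref{poho} gives
\begin{equation}\label{upper}
\Lambda^*(\bx)\leq D(\delta)+\delta^2\int wR(x,U_\delta)\diff x,\qquad D(\delta):=\int2\delta^2w^2e(U_\delta)\diff x.
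\end{equation}

\textbf{Step 4: Estimate from above.} Let $v\in C_c^\infty(\R^N)$, and let $\chi\in C_c^\infty(\R^2)$ equal $1$ near the origin. For $u=v(x')\chi(z)$, the function $z\mapsto\int_{\R^N}e(u)\diff x'$ is continuous and has compact support. Using this $u$ as a competitor and then minimizing over $v$, we obtain
\begin{equation}\label{Theta}
\limsup_{\delta\to0^+}\frac{\Theta(\delta)}{\log(1/\delta)}\leq2\pi J(\bx).
\end{equation}
We have $R(x,t)\leq C\chi_B(x)(1+t^2)$ for some ball $B$. Hence the term containing $R$ in \eqref{upper} is $O(\delta^2\log(1/\delta))$.

To estimate $D(\delta)$ we use a discrete form of Struwe's monotonicity argument \cite{Struwe}. Let $0<q<1$ and $\delta':=\delta/q$. Then $w_{\delta'}\geq q^2w_\delta$, and so
\[
w_\delta-w_{\delta'}=(\delta'^2-\delta^2)w_\delta w_{\delta'}\geq(1-q^2)\delta^2w_\delta^2.
\]
Taking $U_\delta$ as a competitor for $\Theta(\delta')$ gives $\frac12(1-q^2)D(\delta)\leq\Theta(\delta)-\Theta(\delta')$. Therefore
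\[
\frac{1-q^2}2\sum_{j=1}^lD(q^j)\leq\Theta(q^l),\quad\forall l\in\mathbb N.
\]
From this, \eqref{upper} and \eqref{Theta} we infer
\[
\Lambda^*(\bx)\leq\liminf_{j\to\infty}D(q^j)\leq\frac{2\log(1/q)}{1-q^2}\,2\pi J(\bx).
\]
Letting $q\to1^-$ completes the proof.
\end{proof}

\section{The contraction principle}\label{Sec.Proofs}

Propositions~\ref{Prop.mono} and \ref{Prop.red} show that, for all data satisfying (H),
\begin{equation}\label{J}
J(\by)\leq J(\bx)\quad\text{whenever (C) holds}.
\end{equation}
We now derive the results of Section~\ref{Sec.Intro} from \eqref{J}. From here on all functions are defined on $\R^N$.

\begin{proof}[Proof of Theorem~\ref{Thm.balls}]
Let $u_0$ be a competitor for $\mathcal C(\bx)$, let $\epsilon>0$ and put $u:=(1+\epsilon)u_0$. There is $\varrho>0$ such that $u\geq c_i+2\varrho$ on $B(x_i,r_i+\varrho)$ for all $i$.

\textbf{Step 1: Choice of the data.} Choose $\gamma_i$ as in (H)(iii) and positive exactly on $[0,\frac12(r_i+\varrho)^2)$. For $l\in\mathbb N$ define
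\begin{gather*}
\kappa_l(t):=\frac{lt^2+1}{l+t^2},\qquad F_l(\xi):=p\int_0^{|\xi|}t\,\kappa_l(t)^{\frac{p-2}2}\diff t,\\
V_l(t):=\beta F_l(t)+\epsilon t^2,\qquad P_{i,l}(t):=\log\big(1+e^{l(c_i+\varrho-t)}\big).
\end{gather*}
We have $1/l\leq\kappa_l\leq l$ and $0\leq t\kappa_l'/\kappa_l\leq2$. With $s=t^2/2$, the function $a$ associated with $F_l$ satisfies
\[
a(s)=p\,\kappa_l(t)^{\frac{p-2}2},\qquad a(s)+2sa'(s)=a(s)\Big(1+\frac{p-2}2\,\frac{t\kappa_l'(t)}{\kappa_l(t)}\Big).
\]
The last factor lies between $1$ and $p-1$. Thus (H) holds with some $\nu$ depending on $l$ and $\epsilon$. Let $J_l$ be the corresponding minimum.

The number $\kappa_l(t)$ lies between $1$ and $t^2$ and tends to $t^2$ as $l\to\infty$. Hence $F_l\to|\cdot|^p$ in $C^1_{\loc}$, and
\begin{equation}\label{coerc}
F_l(\xi)\geq|\xi|^{p_0}-1,\qquad p_0:=\min\{p,2\}.
\end{equation}
Since $P_{i,l}(u)\leq e^{-l\varrho}$ on $B(x_i,r_i+\varrho)$, it follows from \eqref{J} that
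\begin{equation}\label{limsup}
\limsup_{l\to\infty}J_l(\by)\leq\limsup_{l\to\infty}J_l(\bx)\leq\cI(u)+\epsilon\|u\|_2^2.
\end{equation}

\textbf{Step 2: Passage to the limit.} Let $v_l$ be the minimizer for $J_l(\by)$. By \eqref{coerc} and \eqref{limsup}, the sequence $\{v_l\}$ is bounded in $L^2(\R^N)$ and in $W^{1,p_0}_{\loc}(\R^N)$. A subsequence converges weakly in $W^{1,p_0}_{\loc}$ and a.e. to some $v\in L^2(\R^N)$. As $P_{i,l}(t)\geq l(c_i+\varrho-t)^+$, Fatou's lemma shows that
\[
v\geq c_i+\varrho\quad\text{a.e. in }B(y_i,r_i+\varrho).
\]
On the set $\{|x|\leq T,\ |\nabla v|\leq T\}$ we integrate the inequality
\[
F_l(\nabla v_l)\geq F_l(\nabla v)+\nabla F_l(\nabla v)\cdot(\nabla v_l-\nabla v),
\]
and let $l\to\infty$ and then $T\to\infty$. Together with Fatou's lemma for $\beta F_l(v_l)$ and \eqref{limsup}, this gives $\cI(v)\leq\cI(u)+\epsilon\|u\|_2^2$.

The function $\widetilde v:=\min\{(v-\varrho)^+,\max_ic_i\}$ is bounded and vanishes outside a set of finite measure. Thus $\widetilde v\in W^{1,p}(\R^N)$, $\cI(\widetilde v)\leq\cI(v)$, and $\widetilde v\geq c_i$ a.e. in $B(y_i,r_i+\varrho)$. Mollifying and cutting off, we approximate $\widetilde v$ in $W^{1,p}(\R^N)$ by competitors for $\mathcal C(\by)$. Hence
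\[
\mathcal C(\by)\leq(1+\epsilon)^p\cI(u_0)+\epsilon(1+\epsilon)^2\|u_0\|_2^2.
\]
It remains to let $\epsilon\to0^+$ and to take the infimum over $u_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.sets}]
(i) Let $u\in C_c^\infty(\R^N)$ satisfy $u\geq1$ on $K+\overline B(0,r)$, and let $\epsilon>0$. Then $(1+\epsilon)u\geq1$ on $K+\overline B(0,r+\varrho)$ for some $\varrho>0$. Choose $x_1,\dots,x_m\in K$ such that the balls $B(x_i,\varrho)$ cover $K$. Since $f$ is a contraction, the balls $\overline B(f(x_i),r+\varrho)$ cover $f(K)+\overline B(0,r)$. By Theorem~\ref{Thm.balls}, the capacity of their union is at most $(1+\epsilon)^p\cI(u)$, and (i) follows.

(ii) Mollifying $|u|$ and adding a small multiple of a cut-off function, we find $\widetilde u\in C_c^\infty(\R^N)$ with $\widetilde u>|u|$ on $K$ and $\cI(\widetilde u)<\cI(u)+\epsilon$. If $\varrho$ is small and the points $x_i$ are chosen as above, then
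\[
c_i:=\min_{\overline B(x_i,\varrho)}\widetilde u>\max_{\overline B(x_i,\varrho)}|u|.
\]
Theorem~\ref{Thm.balls} provides $v\in C_c^\infty(\R^N)$ such that $\cI(v)<\cI(u)+\epsilon$ and $v\geq c_i$ on $\overline B(f(x_i),\varrho)$. For $x\in K\cap B(x_i,\varrho)$ we then have $v(f(x))\geq c_i\geq|u(x)|$.
\end{proof}

The next proof uses the standard interpolation of squared distances (cf. Alexander \cite{Alexander} and \cite{BC}).

\begin{proof}[Proof of Corollary~\ref{Cor.dim}]
After translations we may assume that $0\in K$ and $f(0)=0$. By \eqref{graph}, the graph of $f$ spans a linear subspace $Y\subset\R^N\times\R^N$ of dimension $d\leq N+2$. Choose orthonormal coordinates $\xi_1,\dots,\xi_d$ on $Y$ that diagonalize the quadratic form $(x,y)\mapsto|x|^2$. Then there are $\lambda_j\in[0,1]$ such that
\[
|x|^2=\sum_j\lambda_j\xi_j^2,\qquad|y|^2=\sum_j(1-\lambda_j)\xi_j^2,\qquad\forall(x,y)\in Y.
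\]
Given $x_i\in K$ and $y_i=f(x_i)$, define
\[
q_i(t):=\Big(\sqrt{(1-t)\lambda_j+t(1-\lambda_j)}\;\xi_j(x_i,y_i)\Big)_{j=1}^d\in\R^d\subset\R^{N+2}.
\]
Each coordinate is continuous and monotone in $t$, so $\bq$ has finite length. Moreover,
\[
|q_i(t)-q_l(t)|^2=(1-t)|x_i-x_l|^2+t|y_i-y_l|^2.
\]
Thus (C) holds. For the remaining assertions, note that the graph of $f$ is contained in $K\times f(K)$, and that $N+3$ points span at most $N+2$ dimensions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.plane}]
If $N=2$, the graph of $f$ lies in $\R^4$, so \eqref{graph} holds and Corollary~\ref{Cor.dim} gives \eqref{contr}. For the second assertion we apply \eqref{contr} to $f/L$ and use the scaling law $\capa_p(LE)=L^{2-p}\capa_p(E)$, valid for $\beta=0$.
\end{proof}

\section{Applications}\label{Sec.Appl}

We close with three consequences of Theorem~\ref{Thm.sets}.

\begin{example}[Principal eigenvalues]
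Let $\mu$ be a nonzero finite Borel measure on a compact set $K\subset\R^N$. The bottom of the spectrum of the problem
\[
-\Delta_pu+\beta|u|^{p-2}u=\lambda|u|^{p-2}u\,\mu\quad\text{in }\R^N
\]
is
\[
\lambda_1(\mu):=\inf\Big\{\cI(u):\ u\in C_c^\infty(\R^N),\ \int_K|u|^p\diff\mu=1\Big\}.
\]
Let $f$ be admissible and let $f_\#\mu$ be the image measure. The function $v$ in Theorem~\ref{Thm.sets}(ii) satisfies $\int|v|^p\diff(f_\#\mu)\geq\int|u|^p\diff\mu$. Therefore
\[
\lambda_1(f_\#\mu)\leq\lambda_1(\mu).
\]
In the plane this holds for every contraction $f$.
\end{example}

\begin{example}[Plates and wires]
Let $N=3$. Corollary~\ref{Cor.dim} gives \eqref{contr} for every contraction such that $K$ or $f(K)$ lies in a plane. In particular, bending or crumpling a flat plate without stretching it cannot increase its $p$-capacity.

In any dimension, the arc length parametrization of a curve is a contraction of a segment, and it satisfies \eqref{graph}. By Theorem~\ref{Thm.sets}(i), among the closed $r$-neighborhoods of curves of a given length, that of the segment has the largest $p$-capacity.
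\end{example}

\begin{example}[Projection onto a convex set]
Let $f$ be the nearest point projection onto a nonempty closed convex subset of $\R^N$. Then
\[
|f(x)-f(y)|^2\leq(f(x)-f(y))\cdot(x-y).
\]
Along the path $q_i(t)=(1-t)x_i+tf(x_i)$, each squared distance is convex in $t$ and has a nonpositive derivative at $t=1$. Hence $f$ is admissible, and \eqref{contr} holds for all compact sets in all dimensions.
\end{example}

\begin{remark}\label{Rmk.open}
For a general contraction in $\R^N$, the path constructed in the proof of Corollary~\ref{Cor.dim} uses up to $2N$ dimensions, whereas Proposition~\ref{Prop.red} allows only $N+2$. The same restriction appears in \cite{BC} for the volume. We do not know whether \eqref{contr} holds for all contractions when $N\geq3$ and $p\neq2$.
\end{remark}

\end{document}
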